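\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\qb}[2]{\binom{#1}{#2}_{\!q}}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
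\theoremstyle{remark}
\newtheorem{rem}[defn]{Remark}

\begin{document}

\title{Uniform full faithfulness for torsion crystalline Galois representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a finite extension $K$ of $\mathbf{Q}_p$ with ramification index $e$, we study the restriction to a Kummer tower of torsion crystalline representations of $G_K$ with Hodge--Tate weights in $[0,r]$. We prove that a homomorphism which is equivariant at the top of the tower is already equivariant at a finite level depending only on $p$, $e$ and $r$. We determine the least such level up to an absolute constant factor, and we determine it exactly for $r=2$ and for representations killed by $p$. This settles two questions of Ozeki. Restriction is fully faithful if and only if $e(r-1)<p-1$, as he suggested, but the uniform level grows linearly in $r$ and not logarithmically.
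\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime, $K$ a finite extension of $\Qp$ with ramification index $e$, and $(\pi_s)_{s\ge0}$ a compatible system of $p^s$-th roots of a uniformiser $\pi=\pi_0$ of $K$. Write $G_s$ for the absolute Galois group of $K(\pi_s)$ and $G_\infty:=\bigcap_s G_s$. Breuil--Kisin modules describe a representation of $G_K$ through its restriction to $G_\infty$, so one needs to know what is lost on restriction. For crystalline $\Qp$-representations restriction is fully faithful by \cite[Thm.~0.2]{kis06}. For torsion representations it is not. In this paper we measure the failure, and show that it is bounded independently of the representations and of the power of $p$ that kills them.

Fix an integer $r\ge1$ and let $\Rep^r(G_K)$ be the category of torsion crystalline representations with Hodge--Tate weights in $[0,r]$ (see Defn.~\ref{defn:tors}). Ozeki proved that restriction to $G_\infty$ is fully faithful on $\Rep^r(G_K)$ if $e(r-1)<p-1$ \cite[Cor.~1.3]{oze18}, and he suggested in the introduction of \cite{oze14} that this condition is also necessary. For odd $p$ he also proved that a $G_\infty$-equivariant homomorphism between objects killed by $p^n$ is $G_s$-equivariant once
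\begin{equation}\label{eqn:ozeki}
s>n-1+\log_p\left(r-\frac{p-1}{e}\right),
\end{equation}
and he asked whether the term $n-1$ can be dropped \cite[Thm.~1.4, Question~1.5]{oze18}. Our first theorem confirms his suggestion and gives the exact bound for $n=1$.

\begin{thmx}\label{thm:A}
Let $s\ge0$. All $G_\infty$-equivariant homomorphisms between objects of $\Rep^r(G_K)$ killed by $p$ are $G_s$-equivariant if and only if
\[
er<p^s(e+p-1).
\]
Restriction to $G_\infty$ is fully faithful on $\Rep^r(G_K)$ if and only if $e(r-1)<p-1$.
\end{thmx}

Now let $f$ range over all $G_\infty$-equivariant homomorphisms between objects of $\Rep^r(G_K)$. Let $s(K,r)$ be the least $s\ge 0$ such that every $f$ is $G_s$-equivariant, and let $c(K,r)$ be the least $c\ge0$ such that every $p^cf$ is $G_K$-equivariant. A priori both could be infinite. For a real number $x\ge0$ put
\[
\beta(x):=\sum_{i\ge1}\min\left(1,\frac{x}{p^i}\right),\qquad m(x):=\lfloor\beta(x)\rfloor .
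\]
Thus $\beta(x)=x/(p-1)$ for $x\le p$ and $\beta(x)=\log_px+O(1)$ for $x\ge 1$, while $m(x)$ is the least integer $m\ge0$ with $x<p^m(p-1)$. Our main theorem gives the size of both invariants.

\begin{thmx}\label{thm:B}
Suppose that $e(r-1)\ge p-1$. Then $s(K,r)$ and $c(K,r)$ are finite, and both lie between
\[
\tfrac14\, r\beta(e)\qquad\text{and}\qquad 113\, r\beta(e).
\]
Moreover,
\begin{align*}
(r-1)\,m(e)&\le c(K,r)\le (r-1)\,m\bigl(e(r-1)\bigr),\\
(r-1)\,m(e)&\le s(K,r)\le c(K,r)+\left\lfloor\log_p\frac{er}{e+p-1}\right\rfloor .
\end{align*}
If $m(e(r-1))=m(e)$, as is always the case for $r=2$, then $s(K,r)=c(K,r)=(r-1)m(e)$.
\end{thmx}

So there is a bound independent of $n$, but it is not the one proposed in \cite[Question~1.5]{oze18}. That question has a negative answer over every $K$ once $r$ is large, and already for $r=2$ if $e\ge p(p-1)$. For fixed $r$ the theorem gives $s(K,r)=(r-1)\log_pe+O(1)$. We have not tried to optimise the constants $\frac14$ and $113$, and we do not know the exact value of $s(K,r)$ in general.

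In terms of congruences, the theorem says the following. If $L$ and $L'$ are crystalline lattices with weights in $[0,r]$ and $n\ge c(K,r)$, then every $G_\infty$-isomorphism $L/p^n\cong L'/p^n$ is $G_K$-equivariant modulo $p^{n-c(K,r)}$. The same method applies to lattices which are only assumed to be stable under $G_\infty$.

\begin{thmx}\label{thm:C}
Let $\Lambda$ be a $G_\infty$-stable lattice in a crystalline representation of $G_K$ with Hodge--Tate weights in $[0,r]$, and put $c:=(r-1)m(e(r-1))$. Then $\Lambda$ is stable under $G_s$ for $s=c+\lfloor\log_pr\rfloor$, and there is a $G_K$-stable lattice $L$ with $p^cL\subseteq\Lambda\subseteq L$. The last assertion is false in general for any exponent smaller than $(r-1)m(e)$.
\end{thmx}

We note that $p=2$ is allowed throughout and that the uniformiser is arbitrary. The finiteness of the residue field is used only for the lower bounds. The upper bounds hold for any perfect residue field.

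\subsection{History of the problem and outline of the paper}

Full faithfulness for torsion representations was first proved by Breuil, for $e=1$ and $r<p-1$ in \cite{bre99} and for $r=1$ and $p>2$ in \cite[Thm.~3.4.3]{bre02}. The case $r=1$, $p=2$ is due to Kim, Lau and Liu \cite{kim12,lau14,liu13}. Ozeki treated $er<p-1$ in \cite{oze14} and $e(r-1)<p-1$ in \cite{oze18}. He showed that the latter condition is necessary in a number of cases, notably when one of $e$ and $p-1$ divides the other \cite[Thm.~1.6]{oze18}. Outside this range, Caruso and Liu proved $G_s$-equivariance for $s>n-1+\log_p(nr)$ in the semistable case \cite[Cor.~3.3.5]{cl11}, and \eqref{eqn:ozeki} is the best earlier bound known to us in the crystalline case. Both grow with $n$. Bounds independent of $n$ were known for a neighbouring problem, that of extending a multiple of a homomorphism to integral models. This was done by Liu for torsion Breuil--Kisin modules \cite[Thm.~2.4.2]{liu07} and by Bondarko for finite flat group schemes \cite{bon06}, where the number $m(e)$ already appears.

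In \S\ref{sec:background} we give the definitions and fix notation.

In \S\ref{sec:expansion} we expand the Galois action on a Breuil--Kisin module in an explicit basis of $q$-binomial coefficients. We do this by showing that the series in this basis form a prism, on which we can evaluate the $F$-crystal of \cite{bs23}. Truncating the expansion after its constant term gives back the divisibility of Gee--Liu--Savitt \cite[Prop.~5.9]{gls14} on which Ozeki's work rests.

In \S\ref{sec:upper} we prove the upper bounds. We first intersect a Breuil--Kisin module with the \'etale $\varphi$-module of a $G_\infty$-stable submodule. This takes the place of the maximal models of \cite{cl09} used by Ozeki, and gives a bound of order $r\log r$. To remove the logarithm we show that a non-constant integer-valued function of $t$ cannot be approximated too well by a meromorphic function of $q^t$.

In \S\ref{sec:lower} we construct crystalline lifts of quotients of the module of measures on $G_K/G_\infty$. These give the lower bounds, and we then deduce the three theorems.

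\section{Background and notation}\label{sec:background}

In this section we define the representations that we study and recall the period rings attached to them. We normalise Hodge--Tate weights so that the cyclotomic character $\chi$ has weight $1$. A \textbf{crystalline lattice} is a $G_K$-stable $\Zp$-lattice in a crystalline $\Qp$-representation of $G_K$.

\begin{defn}\label{defn:tors}
A finite $\Zp[G_K]$-module is \textbf{torsion crystalline} with weights in an interval $I$ if it is a quotient of a crystalline lattice whose Hodge--Tate weights lie in $I$. We write $\Rep^r(G_K)$ for the category of these modules when $I=[0,r]$.
\end{defn}

This category is closed under direct sums and quotients. Twisting by a character changes neither the stability of a submodule nor the equivariance of a homomorphism. When proving upper bounds we may therefore twist by $\chi^{-r}$ and work with weights in $[-r,0]$. We put
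\[
\kappa:=\frac{er}{e+p-1},
\]
and note that $\kappa\ge1$ if and only if $e(r-1)\ge p-1$.

\subsection{Notation}\label{subsec:notation}

Let $k$ be the residue field of $K$, let $C$ be the completion of $\overline K$, and let $v$ be the valuation on its tilt $C^\flat$ with $v(p^\flat)=1$. Put $A:=W(\O_{C^\flat})$. Fix a compatible system $\varepsilon\in\O_{C^\flat}$ of primitive $p$-power roots of unity, and define elements of $A$ by
\[
u:=[(\pi_s)_s],\qquad q:=[\varepsilon],\qquad \mu:=q-1,\qquad\nu:=\varphi^{-1}(\mu),\qquad\xi:=\mu/\nu .
\]
Modulo $p$ the elements $u$, $\nu$ and $\mu$ have valuations $\frac1e$, $\frac1{p-1}$ and $\frac{p}{p-1}$. In particular $\mu\in(p,u\nu)$. The ideal $\nu A$ is stable under $G_K$. We regard $\fS:=W(k)[[u]]$ as a subring of $A$. If $E$ is the Eisenstein polynomial of $\pi$, then $E(u)$ and $\xi$ both generate the kernel of $A\to\O_C$.

The \textbf{Kummer cocycle} $t\colon G_K\to\Zp$ is defined by $g(u)=q^{t(g)}u$. It satisfies $t(gg')=t(g)+\chi(g)t(g')$, and $G_s=t^{-1}(p^s\Zp)$. Since $[K(\pi_s):K]=p^s$, it induces a bijection $G_K/G_\infty\to\Zp$. We also use the letter $t$ for a variable in $\Zp$.

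For a finitely generated $\Zp$-module $T$ we write $T_A:=T\otimes_{\Zp}A$, with the diagonal Galois action if $T$ is a Galois module. Since $A/p$ is a domain, an element $a\in A\setminus pA$ acts injectively on $T_A$, and $A/a$ is flat over $\Zp$.

For a finite $\Zp[G_\infty]$-module $T$, let $M(T)\subseteq T_A[1/u]$ be its \textbf{\'etale $\varphi$-module} \cite[A.1.2]{fon90}. It is an $\fS[1/u]$-module, fixed pointwise by $G_\infty$ and functorial in $T$, and $M(T)\otimes_{\fS}A=T_A[1/u]$. The map $\fS\to A$ is flat \cite[Lem.~4.30]{bms18}. Hence for $\fS$-submodules $\fM,\fN$ of $M(T)$ we have
\begin{equation}\label{eqn:flat}
\fM\otimes_\fS A=A\fM\qquad\text{and}\qquad A(\fM\cap\fN)=A\fM\cap A\fN .
\end{equation}

Finally, for $\lambda>0$ the \textbf{Gauss valuation} on $A$ is
\[
w_\lambda\Bigl(\sum_{i\ge0}p^i[x_i]\Bigr):=\min_i\bigl(i+\lambda v(x_i)\bigr).
\]
It is multiplicative \cite[\S1.4]{ff18}. We call the $x_i$ the \textbf{Teichm\"uller coefficients}.

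\section{An explicit expansion of the Galois action}\label{sec:expansion}

In this section we construct a ring $B$ of functions $\Zp\to A$ and show that the Galois orbits of elements of a Breuil--Kisin module are given by functions in $B$. The ring is a variant of the $q$-divided power envelopes of \cite{pri19} and \cite[\S16]{bs22}, and more precisely of the twisted divided powers of negative level of Gros, Le Stum and Quir\'os \cite{glq22}. We prove what we need about it directly.

\subsection{The ring \texorpdfstring{$B$}{B}}

\subsubsection{Definition of the basis elements}

For $j\ge0$ and $t\in\Zp$ put
\[
\qb tj:=\prod_{i=0}^{j-1}\frac{q^t-q^i}{q^j-q^i},\qquad b_j(t):=(u\nu)^j\qb tj .
\]
For integers $t\ge0$ the first expression is the Gaussian binomial coefficient. It lies in $\ZZ[q]$, vanishes for $t<j$ and equals $1$ for $t=j$. Ideals of $\Zp[[\mu]]$ are closed, so by continuity it lies in $\Zp[[\mu]]$ for all $t\in\Zp$. It is a polynomial of degree $j$ in $z:=q^t$.

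\begin{defn}
Let $B$ be the set of functions $\Zp\to A$ of the form $\sum_{j\ge0}x_jb_j$ with arbitrary $x_j\in A$.
\end{defn}

These sums converge pointwise because $b_j(t)\in u^jA$.

\begin{lem}\label{lem:coeff}
Let $S\subseteq T$ be finitely generated $\Zp$-modules and let $x_j\in T_A$. If the function $\sum_jx_jb_j$ takes its values in $S_A$, then all $x_j$ lie in $S_A$.
\end{lem}

\begin{proof}
If $x_0,\dotsc,x_{j-1}\in S_A$, then evaluation at $t=j$ shows that $(u\nu)^jx_j\in S_A$. Now use that $u\nu$ acts injectively on $(T/S)_A$.
\end{proof}

Taking $S=0$ we see that the coefficients are unique. Thus $B\cong\prod_{j\ge0}A$ as an $A$-module, and $T\otimes_{\Zp}B$ is identified with the module of functions $\sum_jx_jb_j$ with $x_j\in T_A$.

\subsubsection{The prism structure}

\begin{prop}\label{prop:prism}
The set $B$ is stable under pointwise multiplication and under the pointwise action of $\varphi$, and $(B,\xi B)$ is a bounded prism.
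\end{prop}

\begin{proof}
Suppose that a polynomial in $\QQ(q)[z]$ of degree at most $d$ takes values in $\ZZ[q]$ at $z=1,q,q^2,\dotsc$. Evaluating at these points in turn shows that it is a $\ZZ[q]$-linear combination of the $\qb tl$ with $l\le d$. If it vanishes at the first $j$ points, then only indices $l\ge j$ occur. Hence there are $c_{ijl},d_{jl}\in\ZZ[q]$ with
\[
\qb ti\qb tj=\sum_{l=\max(i,j)}^{i+j}c_{ijl}\qb tl,\qquad\qquad \binom tj_{\!q^p}=\sum_{l=j}^{pj}d_{jl}\qb tl .
\]
The first identity gives $b_ib_j=\sum_lc_{ijl}(u\nu)^{i+j-l}b_l$. A given $b_l$ occurs for only finitely many pairs $(i,j)$, so $B$ is a ring.

The product $\prod_{i<l}(q^l-q^i)$ is $\mu^l$ times a unit of $\QQ[[\mu]]$. Therefore the polynomials $\mu^l\qb tl$ form a basis of $\QQ[[\mu]][z]$ over $\QQ[[\mu]]$. For the same reason $\mu^j\binom tj_{q^p}$ lies in this ring. It follows that $\mu^{l-j}$ divides $d_{jl}$ in $\QQ[[\mu]]$, and hence in $\ZZ[q]=\ZZ[\mu]$. Since $\varphi(u\nu)=u^p\mu$ and $\mu=\xi\nu$, we find
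\[
\varphi(b_j)=\sum_{l=j}^{pj}u^{pj-l}\,\xi^l\,\frac{d_{jl}}{\mu^{l-j}}\,b_l .
\]
A given $b_l$ occurs for only finitely many $j$, so $\varphi(B)\subseteq B$.

For $h\in B$ the function $\varphi(h)-h^p$ takes values in $pA$, so it lies in $pB$ by Lemma~\ref{lem:coeff}. As $B$ has no $p$-torsion, it is a $\delta$-algebra over the prism $(A,\xi A)$. Finally, the isomorphism $B\cong\prod_jA$ shows that $B$ is $(p,\xi)$-adically complete, that $\xi$ is not a zero divisor in $B$, and that $B/\xi$ has no $p$-torsion.
\end{proof}

\subsubsection{The values on \texorpdfstring{$p^s\Zp$}{psZp}}

\begin{lem}\label{lem:values}
Let $1\le n\le s+1$ and $N:=p^{s-n+1}$. Then $b_j(t)\in\bigl(p^n,(u\nu)^N\bigr)$ for all $j\ge1$ and $t\in p^s\Zp$.
\end{lem}

\begin{proof}
This is clear for $j\ge N$. Suppose that $j<N$, so that $l:=v_p(j)\le s-n$. In $\Zp[[\mu]]$ we have
\[
(q^j-1)\qb tj=(q^t-1)\qb{t-1}{j-1}.
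\]
Here $q^j-1$ is a unit multiple of $q^{p^l}-1$, and $q^t-1$ is divisible by $q^{p^s}-1$. Hence $\qb tj$ is divisible by $\Phi_{l+1}\dotsm\Phi_s$, where $\Phi_i:=(q^{p^i}-1)/(q^{p^{i-1}}-1)$. Since $\Phi_i\equiv\mu^{p^i-p^{i-1}}\bmod p$ and $\mu\in(p,u\nu)$, we have $\Phi_i\in\bigl(p,(u\nu)^{p^i-p^{i-1}}\bigr)$. Multiply out these ideals. In a term with at most $n-1$ factors $p$, the exponent of $u\nu$ is at least
\[
\sum_{i=l+1}^{s-n+1}(p^i-p^{i-1})=N-p^l\ge N-j .
\]
Multiplying by $(u\nu)^j$ gives the result.
\end{proof}

\subsection{Models of torsion crystalline representations}

\subsubsection{The theorems of Kisin and Bhatt--Scholze}

A prismatic $F$-crystal $\cF$ on $\O_K$ assigns a finite projective $P$-module $\cF(P)$ to every bounded prism $(P,I)$ equipped with a map $\O_K\to P/I$. These modules are compatible with base change and carry a Frobenius after inverting $I$. The group $G_K$ acts on $\cF(A)$ by functoriality.

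\begin{thm}\label{thm:bs}
Let $L$ be a crystalline lattice with Hodge--Tate weights in $[-r,0]$. There is a prismatic $F$-crystal $\cF$ on $\O_K$ and an isomorphism
\[
\cF(A)\otimes_AW(C^\flat)\cong L\otimes_{\Zp}W(C^\flat)
\]
compatible with $\varphi$ and $G_K$. The free $\fS$-module $\cF(\fS)$ is stable under $\varphi$, and the cokernel of $\varphi^*\cF(\fS)\to\cF(\fS)$ is killed by $E(u)^r$.
\end{thm}

\begin{proof}
The first assertion is \cite[Thm.~1.2]{bs23}. The module $\cF(\fS)$ is the Breuil--Kisin module constructed in \cite{kis06} (see \cite[\S7]{bs23}), which has height at most $r$.
\end{proof}

\subsubsection{Orbit functions}

If $x$ is a $G_\infty$-invariant element of a $G_K$-module, its \textbf{orbit function} is the function $h_x$ on $\Zp$ given by $h_x(t(g)):=gx$.

\begin{defn}
A \textbf{model} of a finite $\Zp[G_K]$-module $T$ is a finitely generated $\fS$-submodule $\fM\subseteq M(T)$ such that the orbit functions $h_x$ for $x\in\fM$ lie in $T\otimes B$ and generate a $B$-submodule containing $\nu^r(T\otimes B)$.
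\end{defn}

Evaluating at $t=0$, we see that a model satisfies
\begin{equation}\label{eqn:sandwich}
\nu^rT_A\subseteq A\fM\subseteq T_A .
\end{equation}

\begin{prop}\label{prop:model}
Every torsion crystalline representation $T$ with weights in $[-r,0]$ has a model.
\end{prop}

\begin{proof}
Write $T$ as a quotient of a lattice $L$ as in Theorem~\ref{thm:bs}. We first recall why
\begin{equation}\label{eqn:sandwich-L}
\nu^rL_A\subseteq\cF(A)\subseteq L_A
\end{equation}
(compare \cite[Thm.~3.2.2]{liu07} and \cite[Lem.~4.26]{bms18}). A finitely generated $\varphi$-stable $A$-submodule of $W(C^\flat)$ is contained in $A$. Indeed, for each $i$ the valuations of the $i$-th Teichm\"uller coefficients of its elements are bounded below, and $\varphi$ multiplies them by $p$. Let $Y$ be the matrix expressing a basis of $\cF(\fS)$ in terms of a basis of $L$. Then $\varphi(Y)=Y\Phi$, where $\Phi$ and $\xi^r\Phi^{-1}$ have entries in $A$. It follows that $\varphi(\nu^rY^{-1})=\xi^r\Phi^{-1}\cdot\nu^rY^{-1}$. Hence $Y$ and $\nu^rY^{-1}$ have entries in $A$, which is \eqref{eqn:sandwich-L}.

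The inclusion of the constant functions makes $B$ a prism over $\O_K$, and $\cF(B)=\cF(A)\otimes_AB$. By \eqref{eqn:sandwich-L} we get a $B$-linear map $\cF(B)\to L\otimes B$ whose image contains $\nu^r(L\otimes B)$.

The function $uz=u+\xi b_1$ lies in $(p,\xi)B$, so there is a continuous $W(k)$-algebra map $\iota\colon\fS\to B$ with $\iota(u)=uz$. It commutes with $\varphi$, and modulo $\xi B$ it agrees with $\fS\subset A\subset B$. So $\iota$ is a morphism of prisms over $\O_K$, and the elements $\iota_*x$ for $x\in\cF(\fS)$ generate $\cF(B)$. Evaluation at $t(g)$ is an $A$-linear morphism of prisms $B\to A$, and its composite with $\iota$ is the restriction of $g$ to $\fS$. By functoriality it sends $\iota_*x$ to $gx\in\cF(A)$. In other words, the image of $\iota_*x$ in $L\otimes B$ is the orbit function $h_x$.

The $p$-adic completion of $\cF(\fS)[1/u]$ is the \'etale $\varphi$-module of $L|_{G_\infty}$. Hence the image of $\cF(\fS)$ in $T_A$ lies in $M(T)$, and by the above it is a model.
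\end{proof}

\section{Upper bounds}\label{sec:upper}

In this section we use the expansion of \S\ref{sec:expansion} to bound the failure of $G_K$-equivariance. We treat submodules in \S\ref{subsec:submodules}. In \S\ref{subsec:linear} we prove a second estimate for homomorphisms, which is better when $r$ is large.

\subsection{Stable submodules}\label{subsec:submodules}

\subsubsection{Divisibility of powers of \texorpdfstring{$\nu$}{nu}}

We have $w_\lambda(\xi)=\min(1,\lambda)$ and $w_\lambda\circ\varphi^{-1}=w_{\lambda/p}$. Since $\nu=\varphi^{-1}(\xi\nu)$, this gives $w_\lambda(\nu)=\min(1,\lambda/p)+w_{\lambda/p}(\nu)$. As $0\le w_\lambda(\nu)\le\lambda/(p-1)$, we conclude that
\begin{equation}\label{eqn:beta}
w_\lambda(\nu)=\beta(\lambda).
\end{equation}
For an integer $m\ge0$ and $p^m\le\lambda\le p^{m+1}$ we have $\beta(\lambda)=m+\lambda/(p^m(p-1))$. In particular $\beta(p^m(p-1))=m+1$, which justifies the description of $m(x)$ in the introduction.

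\begin{lem}\label{lem:divisibility}
Let $U$ be a finite $\Zp$-module and $N\ge1$. Suppose that $y\in U$ satisfies $y\otimes\nu^r\in(u\nu)^NU_A$. Then $y$ is killed by $p^{(r-1)m(e(r-1))}$, and $y=0$ if $N>\kappa$.
\end{lem}

\begin{proof}
Let $p^j$ be the order of $y$ and assume that $j\ge1$. As $A/(u\nu)^N$ is flat over $\Zp$, the hypothesis implies that $\nu^r\in((u\nu)^N,p^j)$. Taking valuations modulo $p$ gives $\frac r{p-1}\ge N\bigl(\frac1e+\frac1{p-1}\bigr)$, that is, $N\le\kappa$.

Cancelling $\nu$ modulo $p^j$, we also get $\nu^{r-1}\in(u,p^j)$. So the Teichm\"uller coefficients of $\nu^{r-1}$ of index less than $j$ have valuation at least $1/e$. Put $m:=m(e(r-1))$. By \eqref{eqn:beta}, for all $\lambda\in[p^m,p^{m+1}]$ we have
\[
w_\lambda(\nu^{r-1})=(r-1)m+\lambda\,\frac{r-1}{p^m(p-1)} .
\]
On this interval the left-hand side is the minimum of finitely many of the affine functions $i+\lambda v(x_i)$, so one of them equals the right-hand side. Thus the coefficient of index $(r-1)m$ has valuation $\frac{r-1}{p^m(p-1)}<\frac1e$. Hence $j\le(r-1)m$.
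\end{proof}

\subsubsection{The estimate for submodules}

\begin{thm}\label{thm:submodule}
Let $T\in\Rep^r(G_K)$, let $S\subseteq T$ be a $G_\infty$-stable submodule, and put $U:=\bigl(\sum_{g\in G_K}gS\bigr)/S$.
\begin{enumerate}[\hspace{5mm}(1)]
\item The module $U$ is killed by $p^{(r-1)m(e(r-1))}$.
\item If $p^nU=0$, where $1\le n\le s+1$ and $\kappa<p^{s-n+1}$, then $S$ is stable under $G_s$.
\end{enumerate}
\end{thm}

\begin{proof}
Twist so that the weights lie in $[-r,0]$, choose a model $\fM$ of $T$, and put $\fN:=\fM\cap M(S)$. By \eqref{eqn:flat} we have $A\fN=A\fM\cap S_A[1/u]$. Since $T_A\cap S_A[1/u]=S_A$, it follows from \eqref{eqn:sandwich} that
\[
\nu^rS_A\subseteq A\fN\subseteq S_A .
\]
Let $x\in\fN$. The image of $h_x$ in $(T/S)\otimes B$ takes values in $U_A$ and vanishes at $t=0$. By Lemma~\ref{lem:coeff} it has the form $\sum_{j\ge1}x_jb_j$ with $x_j\in U_A$. Therefore
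\begin{equation}\label{eqn:gx}
(gx\bmod S_A)\in(u\nu)^NU_A
\end{equation}
holds with $N=1$ for all $g\in G_K$. Under the hypotheses of (2), Lemma~\ref{lem:values} shows that it holds with $N=p^{s-n+1}$ for all $g\in G_s$.

As $g$ acts semilinearly, \eqref{eqn:gx} extends to all $x\in A\fN$. For $y\in S$ we may take $x=y\otimes g^{-1}(\nu)^r$, and we obtain
\[
(gy\bmod S)\otimes\nu^r\in(u\nu)^NU_A .
\]
Both assertions now follow from Lemma~\ref{lem:divisibility}.
\end{proof}

\begin{cor}\label{cor:hom}
Let $f\colon T\to T'$ be a $G_\infty$-equivariant homomorphism between objects of $\Rep^r(G_K)$.
\begin{enumerate}[\hspace{5mm}(1)]
\item The homomorphism $p^{(r-1)m(e(r-1))}f$ is $G_K$-equivariant.
\item If $p^nf$ is $G_K$-equivariant, where $1\le n\le s+1$ and $\kappa<p^{s-n+1}$, then $f$ is $G_s$-equivariant.
\end{enumerate}
\end{cor}

\begin{proof}
Apply the theorem to the graph $S\subseteq T\oplus T'$ of $f$. The map $(y,y')\mapsto y'-f(y)$ identifies $U$ with the submodule of $T'$ generated by the images of the maps $gf-fg$.
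\end{proof}

Part (2) applies whenever $p^nT'=0$. It then sharpens \eqref{eqn:ozeki}, because $\kappa\le r-\frac{p-1}{e}$ when $\kappa\ge1$.

\subsection{A bound linear in \texorpdfstring{$r$}{r}}\label{subsec:linear}

The exponent in Corollary~\ref{cor:hom}(1) has order $r\log r$ when $K$ is fixed. Its proof used one element of $G_K$ at a time. We now use the whole orbit of $f$.

\subsubsection{Reduction to a scalar function}

\begin{lem}\label{lem:scalar}
Let $f\colon T\to T'$ be as in Corollary~\ref{cor:hom}. Let $c$ be minimal such that $p^cf$ is $G_K$-equivariant, and assume that $c\ge1$. Then there are an ideal $J\subseteq\fS$ and a function $a\colon\Zp\to\ZZ$ with the following properties.
\begin{enumerate}[\hspace{5mm}(1)]
\item We have $\nu^r\in JA$.
\item The function $a$ is not constant modulo $p$.
\item For each $y=y(u)\in J$ there is an $h\in B$ such that, for all $t\in\Zp$,
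\[
h(t)\equiv\nu^r\,y(uq^t)\,a(t)\pmod{p^cA}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Twist so that the weights lie in $[-r,0]$, and choose models $\fM$ and $\fM'$ of $T$ and $T'$. We extend homomorphisms $T\to T'$ linearly over $A[1/u]$, so that $f(\fM)\subseteq M(T')$. Let $J$ be the annihilator of the finitely generated $\fS$-module $(f(\fM)+\fM')/\fM'$. By flatness $JA$ is the annihilator of $(f(A\fM)+A\fM')/A\fM'$. This is a submodule of $T'_A/A\fM'$, so (1) follows from \eqref{eqn:sandwich}.

Define $\Delta\colon\Zp\to\Hom(T,T')$ by $\Delta(t(g)):=gfg^{-1}-f$. For $y\in J$ and $x\in\fM$ we have $yf(x)\in\fM'$ and
\[
y(uq^t)\,\Delta(t)\bigl(h_x(t)\bigr)=h_{yf(x)}(t)-f\bigl(h_{yx}(t)\bigr).
\]
The right-hand side is a function in $T'\otimes B$. For $x_0\in T$, the constant function $x_0\otimes\nu^r$ is a $B$-linear combination of the $h_x$. Hence the function
\begin{equation}\label{eqn:function}
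t\longmapsto\Delta(t)(x_0)\otimes\nu^r\,y(uq^t)
\end{equation}
lies in $T'\otimes B$.

By the minimality of $c$ we can choose $x_0$ such that the submodule $U\subseteq T'$ generated by all $\Delta(t)(x_0)$ has exponent $p^c$. By Lemma~\ref{lem:coeff} the function \eqref{eqn:function} lies in $U\otimes B$. Choose a surjection $U\to\ZZ/p^c$ and let $a(t)\in\ZZ$ be any lift of the image of $\Delta(t)(x_0)$. Then (3) holds. So does (2), because $\Delta(0)=0$ while some $a(t)$ is prime to $p$.
\end{proof}

\subsubsection{Approximating an integer-valued function}

Property (3) says that $a(t)$ is close to a meromorphic function $R$ of $z=q^t$. The values of $a$ are fixed by every automorphism of $A$. We will see that this makes $R$ nearly invariant under a substitution $z\mapsto z^\ell$, and so nearly constant.

\begin{prop}\label{prop:approx}
Suppose that $c$, $J$ and $a$ satisfy properties (1)--(3) of Lemma~\ref{lem:scalar}. Then for every real number $\alpha>2$ we have
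\[
c\le2r\beta'\left(1+\frac{6(\beta'+2)}{\alpha-2}\right),\qquad\text{where }\beta':=\beta(e\alpha).
\]
\end{prop}

\begin{proof}
By continuity we may assume that $\alpha$ is irrational. Put $w:=w_{e\alpha}$ and let $\Omega$ be the completion of the fraction field of $A$ with respect to $w$. We have $w(p)=1$, $w(u)=\alpha$, $w(\nu)=\beta'$ and $w(\mu)=\beta'+1$. Since $w(\mu)>\frac1{p-1}$, we have $w(q^i-1)=w(\mu)+v_p(i)$ for $i\ge1$. Therefore
\begin{equation}\label{eqn:denominator}
w\Bigl(\prod_{i<j}(q^j-q^i)\Bigr)=j(\beta'+1)+v_p(j!)\le j(\beta'+2).
\end{equation}
We work in the ring $\Omega\langle z^{\pm1}\rangle$ of Laurent series $P=\sum_jP_jz^j$ with $P_j\to0$ as $|j|\to\infty$. It carries the multiplicative valuation $w(P):=\min_jw(P_j)$, and its elements can be evaluated at $z=q^t$.

\emph{Step 1: the meromorphic function.} By (1) there is a $y=\sum_jy_ju^j\in J$ with $w(y)\le r\beta'$. Put $Y(z):=\nu^ry(uz)$, so that $w(Y_j)\ge j\alpha$. As $\alpha$ is irrational, the non-zero terms $y_ju^j$ have distinct valuations. Hence $Y$ has a single dominant monomial. It follows that $Y$ is a unit of $\Omega\langle z^{\pm1}\rangle$ and that, for all $t$,
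\[
w(Y(q^t))=w(Y)=r\beta'+w(y)=:d,\qquad 0<d\le2r\beta' .
\]
Let $h=\sum_jx_jb_j$ be as in (3). By \eqref{eqn:denominator}, the term $x_jb_j$ is $\prod_{i<j}(z-q^i)$ times a constant of valuation at least $j(\alpha-2)$. So $h(t)=H(q^t)$ for a power series $H$ with $w(H_j)\ge j(\alpha-2)$. Property (3) now gives
\begin{equation}\label{eqn:close}
w\bigl(H(q^t)-a(t)Y(q^t)\bigr)\ge c\qquad\text{for all }t\in\Zp .
\end{equation}

\emph{Step 2: a second approximation.} Choose $\ell\in\{2,3\}$ prime to $p$. The cyclotomic character of $W(k)[1/p]$ is surjective, so there is a $\gamma\in\Gal(\overline K/W(k)[1/p])$ with $\gamma(q)=q^\ell$. It preserves $w$ and hence acts on $\Omega$. For $P\in\Omega\langle z^{\pm1}\rangle$ put $P^*:=\sum_j\gamma(P_j)z^{\ell j}$. This defines a ring endomorphism which preserves $w$, and $P^*(q^t)=\gamma(P(q^t))$. Since $\gamma$ fixes the integers $a(t)$, the estimate \eqref{eqn:close} also holds for the pair $(H^*,Y^*)$. Therefore the power series $Q:=HY^*-H^*Y$ satisfies
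\[
w(Q(q^t))\ge c+d\qquad\text{and}\qquad w(Q_j)\ge j\sigma,\quad\text{where }\sigma:=\frac{\alpha-2}3 .
\]

\emph{Step 3: interpolation.} Each $z^l$ is a $\ZZ[q]$-linear combination of the products $\prod_{i<j}(z-q^i)$ with $j\le l$. So we can write
\[
Q=\sum_{j\ge0}n_j\prod_{i<j}(z-q^i)\qquad\text{with }w(n_j)\ge j\sigma .
\]
The coefficient of $\qb tj$ in $Q(q^t)$ is $n_j\prod_{i<j}(q^j-q^i)$. It is a $\ZZ[q]$-linear combination of $Q(1),Q(q),\dotsc,Q(q^j)$. By \eqref{eqn:denominator} this gives $w(n_j)\ge c+d-j(\beta'+2)$. Put $\rho:=\sigma/(\sigma+\beta'+2)$. Adding $1-\rho$ times the first estimate for $w(n_j)$ to $\rho$ times the second, we get $w(n_j)\ge\rho(c+d)$ for all $j$. Hence $w(Q)\ge\rho(c+d)$.

\emph{Step 4: conclusion.} Suppose that $\rho(c+d)\ge2d$. Then $c>d$, because $\rho<1$. Put $R:=H/Y$. We have $R-R^*=Q/(YY^*)$, so $w(R-R^*)\ge0$. In particular $w(R_{\ell j}-\gamma(R_j))\ge0$ for all $j\in\ZZ$. If we had $w(R_j)<0$ for some $j\ne0$, then $w(R_{\ell^ij})=w(R_j)$ for all $i\ge0$. This is impossible, since the coefficients of $R$ tend to zero. Thus $w(R_j)\ge0$ for all $j\ne0$, and so $w(R(q^t)-R(1))>0$ for all $t$. On the other hand, \eqref{eqn:close} gives $w(R(q^t)-a(t))\ge c-d>0$. Together these show that $a$ is constant modulo $p$, contradicting (2). Therefore
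\[
c<\Bigl(\frac2\rho-1\Bigr)d\le\Bigl(1+\frac{2(\beta'+2)}\sigma\Bigr)\,2r\beta' .\qedhere
\]
\end{proof}

\begin{cor}\label{cor:linear}
We have $c(K,r)\le112\,r\beta(e)$.
\end{cor}

\begin{proof}
We apply Lemma~\ref{lem:scalar} and Proposition~\ref{prop:approx}. The definition of $\beta$ shows that $\beta(2x)\le2\beta(x)$ and $\beta(2x)\le\beta(px)\le\beta(x)+1$.

If $\beta(e)<1$, take $\alpha=8$. Then $\beta'\le8\beta(e)$ and $\beta'\le4$, so $c\le2r\cdot8\beta(e)\cdot7$.

If $m:=m(e)\ge1$, take $\alpha=2^{m+3}$. Then $\beta'\le\beta(e)+m+3\le5\beta(e)$ and $6(\beta'+2)\le6(2m+6)\le4(\alpha-2)$, so $c\le2r\cdot5\beta(e)\cdot5$.
\end{proof}

\section{Explicit examples and lower bounds}\label{sec:lower}

In this section we construct homomorphisms which show that the bounds of \S\ref{sec:upper} have the right size, and we prove the theorems of the introduction.

We let $G_K$ act on $\Zp[[X]]$, the module of measures on $G_K/G_\infty\cong\Zp$, by
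\[
g\cdot P(X):=(1+X)^{t(g)}\,P\bigl((1+X)^{\chi(g)}-1\bigr).
\]

\begin{defn}
For $n,d\ge1$, let $U_{n,d}$ be the quotient $\Zp[[X]]/(p^n,X^{d+1})$, and let $f_{n,d}\colon\ZZ/p^n\to U_{n,d}$ be the $G_\infty$-equivariant homomorphism with $1\mapsto1$.
\end{defn}

The graded pieces of $U_{n,d}$ for the $X$-adic filtration are the Tate twists $(\ZZ/p^n)(i)$ for $0\le i\le d$. The module $U_{n,1}$ is the $p^n$-torsion of the Tate curve with parameter $\pi$, which for $n=1$ is the example used in \cite{oze14}.

\begin{lem}\label{lem:nonequiv}
The map $f_{1,p^s}$ is not $G_s$-equivariant. The map $f_{n,1}$ is not $G_{n-1}$-equivariant, and $p^{n-1}f_{n,1}$ is not $G_K$-equivariant.
\end{lem}

\begin{proof}
The cocycle $t$ is surjective. If $t(g)=p^s$, then $g\cdot1=1+X^{p^s}$ in $U_{1,p^s}$. In $U_{n,1}$ we have $g\cdot1=1+t(g)X$ for all $g$.
\end{proof}

It remains to find values of $r$ for which these modules lie in $\Rep^r(G_K)$.

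\subsection{Lifting extension classes}

Let $K'/K$ be a finite unramified extension and $T$ a finite $\Zp[G_K]$-module. If $T|_{G_{K'}}$ lies in $\Rep^r(G_{K'})$, then $T$ lies in $\Rep^r(G_K)$. Indeed, $T$ is a quotient of the induction of $T|_{G_{K'}}$, and unramified induction preserves crystalline lattices with weights in $[0,r]$. So we are free to make unramified base changes, and we use them to kill obstruction classes (compare the loose crystalline lifts of \cite{gl20}).

\begin{lem}\label{lem:lift}
Let $\Lambda$ be a crystalline lattice in a representation $V$ whose Hodge--Tate weights are all at least $1$, and suppose that $V(-1)$ has no non-zero unramified quotient. Let $\Lambda\to U$ be a surjection onto a finite $G_K$-module. There is a finite unramified extension $K'/K$ such that the restriction of any class in $H^1(G_K,U)$ lifts to $H^1(G_{K'},\Lambda)$. Every class in $H^1(G_{K'},V)$ is crystalline.
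\end{lem}

\begin{proof}
Let $\Lambda_1$ be the kernel of $\Lambda\to U$. The obstruction to lifting lies in $H^2(G_K,\Lambda_1)$. By hypothesis the group $Z$ of inertia invariants in $\Hom(\Lambda_1(-1),\Qp/\Zp)$ is finite. By Tate duality, the restriction map $H^2(G_K,\Lambda_1)\to H^2(G_{K'},\Lambda_1)$ is dual to the norm map $Z^{G_{K'}}\to Z^{G_K}$. This is zero when $[K':K]$ is $|Z|$ times the order of Frobenius on $Z$.

For the last assertion, we have $H^2(G_{K'},V)=0$ by duality. The Euler characteristic formula then gives
\[
\dim H^1(G_{K'},V)=[K':\Qp]\dim V+\dim V^{G_{K'}} .
\]
Since $\mathrm{Fil}^0D_{\mathrm{dR}}(V)=0$, the subspace $H^1_f(G_{K'},V)$ of crystalline classes has the same dimension by \cite[Cor.~3.8.4]{bk90}.
\end{proof}

\subsection{The examples modulo \texorpdfstring{$p$}{p}}

\subsubsection{The characters \texorpdfstring{$\eta_i$}{eta-i}}\label{subsubsec:eta}

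Let $F/\Qp$ be a finite extension containing all conjugates of $K$, with residue field $\FF$. For $\tau\colon K\hookrightarrow F$, let $\chi_\tau$ be the composite of the Lubin--Tate character $G_K\to\O_K^\times$ of $\pi$ with $\tau$. It is crystalline, with labelled Hodge--Tate weight $1$ at $\tau$ and $0$ elsewhere. Its reduction depends only on the embedding $\overline\tau\colon k\hookrightarrow\FF$ induced by $\tau$.

For each $\overline\tau$, arrange the $e$ embeddings above it in an infinite sequence of period $e$, and cut this sequence into consecutive blocks of length $p-1$. For $i\ge1$, let $\eta_i$ be the product of the $\chi_\tau$ over the $i$-th blocks of all these sequences. Then $\eta_i$ has trivial reduction, because $\prod_{\overline\tau}\overline\tau(x)^{p-1}=1$ for $x\in k^\times$. Its labelled weights are non-negative and not all zero. The labelled weights of $\eta_1\dotsm\eta_d$ are at most $\lceil d(p-1)/e\rceil$.

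\subsubsection{The crystalline lift}

\begin{prop}\label{prop:modp}
If $1\le d\le\kappa$, then $U_{1,d}$ lies in $\Rep^r(G_K)$.
\end{prop}

\begin{proof}
The hypothesis says that $d+\lceil d(p-1)/e\rceil\le r$. So for $0\le i\le d$ the crystalline character $\psi_i:=\chi^i\eta_1\dotsm\eta_i$ has weights in $[0,r]$. Its reduction is $\FF(i)$. Put $W_i:=X^iU_{1,d}\otimes_{\FF_p}\FF$. We show by descending induction that, over some finite unramified extension of $K$, the module $W_i$ is the reduction of a crystalline $\O_F$-lattice $L_i$ which is a successive extension of $\psi_d,\dotsc,\psi_i$.

For $i=d$ take $L_d:=\O_F(\psi_d)$. Given $L_{i+1}$, put $\Lambda:=L_{i+1}\otimes\psi_i^{-1}$. The constituents of $\Lambda(-1)$ are the characters $\chi^{j-i-1}\eta_{i+1}\dotsm\eta_j$ for $i<j\le d$. Their labelled weights are non-negative and not all zero, so Lemma~\ref{lem:lift} applies to $\Lambda\to W_{i+1}(-i)$. Now $W_i(-i)$ is an extension of $\FF$ by $W_{i+1}(-i)$. After a further unramified base change its class lifts to a crystalline extension of $\O_F$ by $\Lambda$. We let $L_i$ be the twist of this extension by $\psi_i$.

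Finally, $U_{1,d}$ is a quotient of $W_0$, and hence of $L_0$.
\end{proof}

\subsection{The examples modulo \texorpdfstring{$p^n$}{pn}}

\subsubsection{Connected lattices with a trivial quotient}

Call a crystalline lattice $\Lambda$ \textbf{connected} if all Frobenius slopes of $D_{\mathrm{cris}}(\Lambda[1/p])$ are negative. The Tate module of a connected $p$-divisible group is an example. The property passes to tensor products, and it implies that $\Lambda[1/p]$ has no non-zero unramified quotient.

\begin{lem}\label{lem:connected}
There is a connected lattice with weights in $[0,h]$ which surjects onto the trivial module $\ZZ/p^m$ in each of the following cases:
\begin{enumerate}[\hspace{5mm}(1)]
\item $h=\lceil(p-1)/e\rceil$ and $m=1$;
\item $h=1$ and $m=m(e)\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1) take $\O_F(\eta_1)$, with $\eta_1$ as in \S\ref{subsubsec:eta}. It has a single slope, which is minus the average of its labelled weights.

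For (2) we use the classification of finite flat group schemes (\cite[Thm.~2.3.5]{kis06} for $p>2$, and \cite{kim12,lau14,liu13} for $p=2$). Commutative finite flat group schemes $\mathcal G$ of $p$-power order over $\O_K$ are anti-equivalent to finitely generated $\varphi$-modules $\fM$ over $\fS$ which are killed by a power of $p$, have no $u$-torsion, and satisfy $E(u)\fM\subseteq\fS\varphi(\fM)$. Here $\fM[1/u]$ is the \'etale $\varphi$-module of the Pontryagin dual of $\mathcal G(\overline K)$, and \'etale group schemes correspond to modules with $\fS\varphi(\fM)=\fM$.

Let $\fM$ be the ideal of $\fS/p^m$ generated by the elements
\[
x_i:=p^iu^{p^{m-1-i}},\qquad0\le i<m .
\]
It is stable under $\varphi$. Since $e\ge p^{m-1}(p-1)$, the element $u^ex_i$ is a multiple of $\varphi(x_i)$. Also $px_i=\varphi(x_{i+1})$ for $i<m-1$, and $px_{m-1}=0$. As $E(u)\equiv u^e\bmod p$, the ideal $\fM$ defines a group scheme $\mathcal G$. Since $\fM\subseteq(u)$, no non-zero submodule $\fN\subseteq\fM$ satisfies $\fS\varphi(\fN)=\fN$. So $\mathcal G$ has no non-zero \'etale quotient, that is, $\mathcal G$ is connected.

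By Raynaud's theorem \cite[Thm.~3.1.1]{bbm82}, the group scheme $\mathcal G$ embeds in a $p$-divisible group, and hence in the connected part of that group. So $\mathcal G(\overline K)$ is a quotient of a connected lattice with weights in $[0,1]$. Since $\fM[1/u]=(\fS/p^m)[1/u]$, there is a $G_\infty$-isomorphism $\mathcal G(\overline K)\cong\ZZ/p^m$. It is $G_K$-equivariant by Corollary~\ref{cor:hom}(1) with $r=1$.
\end{proof}

\begin{lem}\label{lem:tensor}
Suppose that a connected lattice $\Lambda$ with weights in $[0,h]$ surjects onto $\ZZ/p^m$. Then for each $j\ge1$ there is a connected lattice with weights in $[0,jh]$ which surjects onto $\ZZ/p^{jm}$.
\end{lem}

\begin{proof}
Let $\Lambda^+\subseteq\Zp\oplus\Lambda$ be the fibre product over $\ZZ/p^m$, and put $P:=(\Lambda^+)^{\otimes j}$. This is a lattice in $\Qp\oplus V$, where $V$ is a direct sum of representations $\Lambda[1/p]^{\otimes i}$ with $1\le i\le j$. The projection of $P$ to $\Qp$ has image $\Zp$. The submodule $\Lambda^+\cap\Qp=p^m\Zp$ is a direct summand of the $\Zp$-module $\Lambda^+$. Its $j$-th tensor power is therefore a direct summand of $P$, so $P\cap\Qp=p^{jm}\Zp$. Hence the lattice $P/(P\cap\Qp)$ in $V$ surjects onto $\ZZ/p^{jm}$.
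\end{proof}

\subsubsection{The crystalline lift}

Suppose that $e(r-1)\ge p-1$, and define a positive integer by
\[
n_0:=\begin{cases}(r-1)\,m(e)&\text{if }e\ge p-1;\\[3pt]
\left\lfloor\dfrac{r-1}{\lceil(p-1)/e\rceil}\right\rfloor&\text{if }e<p-1.\end{cases}
\]

\begin{prop}\label{prop:modpn}
The module $U_{n_0,1}$ lies in $\Rep^r(G_K)$, and $n_0\ge\frac14r\beta(e)$.
\end{prop}

\begin{proof}
By Lemmas~\ref{lem:connected} and~\ref{lem:tensor} there is a connected lattice $\Lambda$ with weights in $[0,r-1]$ which surjects onto $\ZZ/p^{n_0}$. Apply Lemma~\ref{lem:lift} to the surjection $\Lambda(1)\to(\ZZ/p^{n_0})(1)$ and the class of the Kummer cocycle. Over an unramified extension we obtain a crystalline extension of $\Zp$ by $\Lambda(1)$ which surjects onto $U_{n_0,1}$. Its weights lie in $[0,r]$.

If $e\ge p-1$, the inequality follows from $r-1\ge r/2$ and $m(e)\ge\beta(e)/2$. If $e<p-1$, then $h:=\lceil(p-1)/e\rceil\le2/\beta(e)$ and $r\le(n_0+1)h\le2n_0h$, which gives it again.
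\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
If $\kappa<p^s$, apply Corollary~\ref{cor:hom}(2) with $n=1$. If $\kappa\ge p^s$, then $f_{1,p^s}$ is a counterexample by Proposition~\ref{prop:modp} and Lemma~\ref{lem:nonequiv}. For $s=0$ this shows that restriction is not full when $e(r-1)\ge p-1$. When $e(r-1)<p-1$ we have $m(e(r-1))=0$, and Corollary~\ref{cor:hom}(1) recovers Ozeki's full faithfulness theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Proposition~\ref{prop:modpn} and Lemma~\ref{lem:nonequiv}, both $s(K,r)$ and $c(K,r)$ are at least $n_0$. This gives all the lower bounds, since $m(e)=0$ when $e<p-1$.

The upper bounds for $c(K,r)$ are Corollary~\ref{cor:hom}(1) and Corollary~\ref{cor:linear}. Corollary~\ref{cor:hom}(2) with $n=c(K,r)$ gives $s(K,r)\le c(K,r)+\lfloor\log_p\kappa\rfloor$. Since
\[
\log_p\kappa\le\kappa\le r\min\Bigl(1,\frac e{p-1}\Bigr)\le r\beta(e),
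\]
we get $s(K,r)\le113\,r\beta(e)$.

Finally, suppose that $m(e(r-1))=m(e)=:m$. Then $m\ge1$ and $p^{m-1}(p-1)\le e\le e(r-1)<p^m(p-1)$. So $\kappa<r\le p$, and the lower and upper bounds coincide.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Choose $G_K$-stable lattices $L_1\subseteq\Lambda\subseteq L_2$ and apply Theorem~\ref{thm:submodule} to $\Lambda/L_1\subseteq L_2/L_1$. Part (1) shows that $L:=\sum_gg\Lambda$ satisfies $p^cL\subseteq\Lambda$. If $c=0$, then $\Lambda$ is stable under $G_K$. Otherwise part (2) applies with $n=c$ and $s=c+\lfloor\log_pr\rfloor$, because $\kappa<r$.

For the last assertion we may assume that $n:=(r-1)m(e)$ is positive, so that $n=n_0$. By Proposition~\ref{prop:modpn}, some crystalline lattice with weights in $[0,r]$ surjects onto $\ZZ/p^n\oplus U_{n,1}$. Let $\Lambda$ be the preimage of the graph of $f_{n,1}$. By Lemma~\ref{lem:nonequiv}, the module $(\sum_gg\Lambda)/\Lambda$ is not killed by $p^{n-1}$.
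\end{proof}

\begin{rem}
Suppose that $e(r-1)\ge p-1$ and $n\ge1$, and define $s(K,r,n)$ in the same way as $s(K,r)$, using only representations killed by $p^n$. The same arguments give
\[
\max\bigl\{\min(n,n_0),\;1+\lfloor\log_p\kappa\rfloor\bigr\}\le s(K,r,n)\le\min\bigl(n,c(K,r)\bigr)+\lfloor\log_p\kappa\rfloor .
\]
Since $c(K,r)\le448\,n_0$, this determines $s(K,r,n)$ up to an absolute constant factor for every $n$.
\end{rem}

\end{document}
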